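\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Hindman's Theorem for Products and Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite colouring of $\N$ admits a single infinite sequence $x_1<x_2<\cdots$ whose finite products and finite exponential compositions, together with nested mixtures such as $((x_5x_4)^{x_3}x_2)^{x_1}$, all have the same colour. This answers a question of Di Nasso and Ragosta. The corresponding statement for sums and products is known to be false. Each $x_n$ may be replaced by a solution of any prescribed partition regular multiplicative system, which gives an infinite extension of Sahasrabudhe's Rado theorem for exponential equations. We also construct an $8$-colouring showing that the terms $x_j^{x_i}x_k$ and $x_jx_k^{x_i}$, for $i<j<k$, cannot both be added, although finite sequences can always accommodate them.
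\end{abstract}

\section{Introduction}

The Ramsey theory of exponentiation began with Sisto \cite{Si}, who found a monochromatic triple $a,b,a^b$ in every $2$-colouring of $\N$. Sahasrabudhe \cite{Sa1} extended this to any finite number of colours. He also showed that exponentiation can be combined with multiplication: there are arbitrarily long \emph{finite} sequences whose products and order-respecting exponential compositions all have one colour. In \cite{Sa2} he went on to prove a Rado-type classification for a family of exponential systems. Di Nasso and Ragosta \cite{DR} obtained an \emph{infinite} sequence for exponentiation alone, and asked whether its products can be put in the same colour, so as to generalise Sahasrabudhe's results completely \cite[Section 6, Question 4]{DR}. The closest earlier result is due to Goswami and Patra \cite{GP}, who found infinite families of products and of towers in one colour class, but generated by two different sequences. Here we show that one sequence suffices, and that the complete generalisation is nevertheless false.

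\paragraph{}
The model for such questions is Hindman's theorem \cite{Hi74}, which provides an infinite sequence with monochromatic finite sums, or equally one with monochromatic finite products. There were two reasons to doubt that a second operation could be added. First, this is impossible for addition and multiplication. A proof that arbitrarily long finite sequences have monochromatic sums and products has recently been announced \cite{OA}, but Hindman \cite{Hi84} showed that for infinite sequences even pairwise sums and products are too much to ask (see also \cite{HIL}). Second, the Galvin--Glazer proof of Hindman's theorem would call for a non-principal ultrafilter that is idempotent for both multiplication and exponentiation, and Luperi Baglini \cite[Theorem 2.32]{LB} proved that there is none.

\paragraph{}
We need a little terminology. We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\ldots,n\}$. A \emph{weight function} $W$ assigns a positive integer to each finite sequence, including the empty one. Given integers $x_1,x_2,\ldots>1$, consider the numbers
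\begin{equation}\label{eq:FEP}
\prod_{i\in B}x_i^{E_i},\qquad\text{where}\quad E_i=\prod_{j<i,\ j\notin B}x_j^{\lambda_{ij}},
\end{equation}
the set $B\subseteq\N$ is finite and non-empty, and the integers $\lambda_{ij}$ satisfy $0\le\lambda_{ij}\le W(x_1,\ldots,x_{j-1})$. Up to notation and a reversal of the indices, the main theorem of \cite{Sa1} says that for every $m$ one can make all these numbers with $B\subseteq[m]$ monochromatic. Call the expression (\ref{eq:FEP}) \emph{uniform} if $\lambda_{ij}$ depends only on $j$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite colouring of $\N$ and every weight function $W$ there is an infinite sequence $1<x_1<x_2<\cdots$ for which all the uniform expressions \textup{(\ref{eq:FEP})} have the same colour.
\end{theorem}

Taking every $\lambda_{ij}=0$ gives the finite products. Taking $|B|=1$ gives the patterns of \cite{DR}. For a rapidly growing $W$, these include every bracketing of every tower whose indices decrease from the base upwards. The theorem also covers all the expressions
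\[
(\cdots((x_{i_1}\circ x_{i_2})\circ x_{i_3})\cdots)\circ x_{i_k},\qquad i_1>i_2>\cdots>i_k,
\]
in which each $\circ$ is, independently, multiplication or exponentiation. The uniformity condition cannot be removed.

\begin{theorem}\label{thm:negative}
There is an $8$-colouring of $\N$ for which no integer $y>1$ and infinite sequence $x_1,x_2,\ldots>1$ make all of
\[
x_j,\quad x_jx_k,\quad x_j^{\,y},\quad (x_jx_k)^y,\quad x_j^{\,y}x_k,\quad x_jx_k^{\,y}\qquad (j<k)
\]
the same colour.
\end{theorem}

Letting $y$ be the first term of a sequence, we see that the infinite version of the main theorem of \cite{Sa1} already fails for expressions in three variables.

\paragraph{}
The idea behind Theorem~\ref{thm:main} is to give up on a fixed ultrafilter. We use an ultrafilter $p$ together with its images $p^g$ under the maps $z\mapsto z^g$, and we allow $g$ to change each time a term of the sequence is chosen. The term $x$ and the change $g$ are chosen together, from an ultrafilter on the semigroup of maps $z\mapsto xz^g$. Composition of these maps is associative, so idempotents are available there. Idempotence takes care of the products, and a recurrence condition that is preserved by composition takes care of the powers.

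\paragraph{}
The method gives more. Let $\bx=(x_j)_{j\in J}$ be a vector of variables. For a finitely supported $\lambda\in\N_0^J$ write $\bx^\lambda=\prod_jx_j^{\lambda_j}$. An \emph{admissible exponent} is a function of one of the forms
\[
\text{(I)}\quad e(\bx)=\bx^{\lambda},\qquad\qquad
\text{(II)}\quad e(\bx)=b_1^{\,\bx^{\lambda(1)}}\cdots\, b_s^{\,\bx^{\lambda(s)}},
\]
where $b_1,\ldots,b_s\in\N$ and the vectors $\lambda(1),\ldots,\lambda(s)$ are non-zero. The constant $1$ is of both types. The \emph{size} of $e$ is the largest of the integers ($s$, the $b_t$, and the entries of the vectors) used to write it. For a finite vector $\bx$ of positive integers, let $\Gamma_w(\bx)$ be the finite set of maps $\N\to\N$ given by
\[
z\mapsto zx_j\quad(j\in J),\qquad\qquad z\mapsto z^{e(\bx)}\quad(e\text{ admissible, of size at most }w).
\]
This set contains the identity. An integer matrix $A$ is \emph{partition regular} if every finite colouring of $\N$ admits a solution of $Ak=0$ with monochromatic entries. Logarithms, products and powers of vectors are taken coordinatewise.

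\begin{theorem}\label{thm:general}
Let $A_1,A_2,\ldots$ be partition regular matrices and let $W$ be a weight function. For every finite colouring of $\N$ there are integer vectors $\bx_1,\bx_2,\ldots$ with the following properties.
\begin{enumerate}
\item $A_n\log\bx_n=0$, and the entries of $\bx_n$ exceed $1$ and all entries of earlier vectors.
\item All the numbers $\varphi_1\circ\cdots\circ\varphi_{n-1}(z)$ have the same colour, where $n\in\N$, $z$ is an entry of $\bx_n$, and $\varphi_i\in\Gamma_{W(\bx_1,\ldots,\bx_{i-1})}(\bx_i)$ for each $i<n$.
\end{enumerate}
\end{theorem}

The first two vectors already give the positive half of the classification in \cite{Sa2}; see Remark~\ref{rem:rado}. Exponents of type (II) have a consequence for finite patterns, because they let a later variable sit above an earlier one. A \emph{separated term} in the variables $X_1,\ldots,X_m$ is an expression
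\[
X_i^{\,Y_1^{M_1}\cdots\, Y_s^{M_s}}\qquad(s\ge1),
\]
where each $Y_t$ is one of the variables, each $M_t$ is a possibly empty product of variables, and no $Y_t$ occurs in any $M_{t'}$. For a set $\cT$ of such terms, let $D(\cT)$ be the digraph on $[m]$ with an edge $i\to j$ whenever $X_j$ occurs in the exponent of a term with base $X_i$. The next result extends the height-one classification \cite[Theorem 5]{Sa1} to separated terms of height two.

\begin{corollary}\label{cor:two}
Let $\cT$ be a finite set of separated terms. Every finite colouring of $\N$ admits values $X_1,\ldots,X_m>1$ making $\{X_1,\ldots,X_m\}\cup\cT$ monochromatic if and only if $D(\cT)$ has no directed cycle (loops count as cycles).
\end{corollary}

For instance, every finite colouring contains a monochromatic set $\{a,b,c,a^{b^c},a^{c^b}\}$ with $a,b,c>1$.

\paragraph{}
Section~\ref{sec:prelim} collects the standard tools. In Section~\ref{sec:lifting} we construct the ultrafilter, and in Section~\ref{sec:positive} we deduce Theorems~\ref{thm:general} and~\ref{thm:main} and Corollary~\ref{cor:two}. Theorem~\ref{thm:negative} is proved in Section~\ref{sec:negative}.

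\section{Preliminaries}\label{sec:prelim}

We use Rado's theorem \cite{Ra}, which says that a matrix is partition regular exactly when it has the columns property. That property passes to block diagonal matrices, so compactness gives the following.

\begin{fact}\label{fact:rado}
Let $A$ be a block diagonal matrix with finitely many blocks, each partition regular. For every $r$ there is a $K$ such that every $r$-colouring of $[K]$ admits a solution of $Ak=0$ with monochromatic entries.
\end{fact}

We also need the polynomial van der Waerden theorem of Bergelson and Leibman \cite{BL}. One obtains $m\ge2$ in the statement below by applying the usual form to the maps $P_i(2m)$.

\begin{theorem}\label{thm:BL}
Let $P_1,\ldots,P_k:\N_0\to\N_0^d$ be polynomial maps with non-negative integer coefficients and $P_i(0)=0$. For every finite colouring of $\N_0^d$ there are $v\in\N_0^d$ and $m\ge2$ such that $v,v+P_1(m),\ldots,v+P_k(m)$ have the same colour.
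\end{theorem}

Our reference for ultrafilters is \cite{HS}. For a set $T$, let $\beta T$ be the compact space of ultrafilters on $T$, with $T$ identified with the principal ones. Any map $F$ from $T$ to a compact Hausdorff space has the continuous extension $\xi\mapsto\lim_{t\to\xi}F(t)$. If $T$ is a semigroup, then so is $\beta T$, and the product is determined by
\begin{equation}\label{eq:product}
\lim_{u\to\xi\eta}F(u)=\lim_{s\to\xi}\lim_{t\to\eta}F(st).
\end{equation}
Right multiplication by any ultrafilter is continuous, that is, $\beta T$ is \emph{right topological}. Left multiplication by an element of $T$ is also continuous. Homomorphisms $T\to T'$ extend to homomorphisms $\beta T\to\beta T'$. An idempotent $q$ is \emph{minimal} if the only idempotent $q'$ with $q'q=qq'=q'$ is $q$ itself.

\begin{fact}[{\cite[Theorems 2.7 and 2.9]{HS}}]\label{fact:semigroup}
Let $H$ be a compact Hausdorff right topological semigroup.
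\begin{enumerate}
\item Every right ideal of $H$ contains an idempotent, and $H$ has a minimal idempotent.
\item If $q$ is a minimal idempotent, then $Hq$ is a minimal left ideal. Hence for each $a\in H$ there is $b\in H$ with $baq=q$.
\end{enumerate}
\end{fact}

From now on $\N$ and $\beta\N$ carry multiplication, and \emph{$q$ is a fixed minimal idempotent of $\beta\N$}. Let $V$ be an open neighbourhood of $q$. By Fact~\ref{fact:semigroup} and the density of $\N$, the open sets $\{r:fr\in V\}$, for $f\in\N$, cover the compact set $\beta\N\,q$. So there is a finite $F\subseteq\N$ such that
\begin{equation}\label{eq:syndetic}
\text{for every }g\in\N\text{ there is }f\in F\text{ with }fgq\in V.
\end{equation}

For $p\in\beta\N$ and $g\in\N$ put $p^g=\lim_{z\to p}z^g$. Thus $B\in p^g$ if and only if $\{z:z^g\in B\}\in p$. For $r\in\beta\N$ put $p^r=\lim_{g\to r}p^g$. The map $r\mapsto p^r$ is continuous, as is $p\mapsto p^g$ for $g\in\N$. It follows that
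\begin{equation}\label{eq:powers}
(p^r)^g=p^{gr}\qquad(g\in\N,\ r\in\beta\N),
\end{equation}
since both sides are continuous in $r$ and they agree on $\N$.

\section{Lifting a minimal idempotent}\label{sec:lifting}

We first show that $q$ recurs under both types of exponent at once. The second step of the proof is modelled on the algebraic proof of van der Waerden's theorem in \cite{BFHK}.

\begin{lemma}\label{lem:recurrence}
Let $U$ be an open neighbourhood of $q$ and let $\mathcal{E}$ be a finite set of admissible exponents in one variable. Then there are integers $m\ge2$ and $g\ge1$ such that $g\,e(m)\,q\in U$ for all $e\in\mathcal{E}$.
\end{lemma}

\begin{proof}
We begin with type (II) alone. Take finitely many such exponents and an open neighbourhood $V$ of $q$, and let $b=(b_1,\ldots,b_d)$ list all the bases that appear. Each of the exponents has the form $b^{P(m)}=\prod_tb_t^{P_t(m)}$, with $P$ as in Theorem~\ref{thm:BL}. Using (\ref{eq:syndetic}), colour $v\in\N_0^d$ by an element $f\in F$ for which $fb^vq\in V$. Theorem~\ref{thm:BL} then gives $m\ge2$ and $g=fb^v$ with $g\,e(m)\,q\in V$ for each of our exponents. By the finite intersection property, there is an ultrafilter $\alpha$ on the pairs $(m,g)$ with $m\ge2$ such that
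\begin{equation}\label{eq:alpha}
\lim_{(m,g)\to\alpha}g\,e(m)\,q=q\qquad\text{for every }e\text{ of type (II), including }e=1.
\end{equation}

Now choose $L$ so that the exponents of type (I) in $\mathcal{E}$ are among $1,m,\ldots,m^L$. Let $H$ be the closure in $(\beta\N)^{L+1}$ of the semigroup
\[
\{(g,gm,\ldots,gm^L):g,m\in\N\}.
\]
By the two continuity properties of multiplication, $H$ is a compact right topological semigroup. It contains the diagonal (take $m=1$), and so it contains $\bar q=(q,\ldots,q)$. Looking at each coordinate shows that $\bar q$ is a minimal idempotent of $H$. Put
\[
a=(a_0,\ldots,a_L)=\lim_{(m,g)\to\alpha}(g,gm,\ldots,gm^L)\in H.
\]
By Fact~\ref{fact:semigroup}, some element of $H$ multiplies $a\bar q$ on the left to give $\bar q$. Approximating this element, we find $g_0,m_0\in\N$ with
\[
g_0m_0^{\lambda}\,a_\lambda q\in U\qquad(0\le\lambda\le L).
\]
Since $a_0q=q$ by (\ref{eq:alpha}), we have in particular $g_0q\in U$.

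Consider the pair $(m_0m,g_0g)$ as $(m,g)\to\alpha$. For $0\le\lambda\le L$ we have
\[
g_0g\,(m_0m)^\lambda q\ \longrightarrow\ g_0m_0^\lambda\, a_\lambda q\in U.
\]
If $e$ is of type (II), then so is $m\mapsto e(m_0m)$, and (\ref{eq:alpha}) gives
\[
g_0g\,e(m_0m)\,q\ \longrightarrow\ g_0q\in U.
\]
As $U$ is open and $\mathcal{E}$ is finite, some pair $(m_0m,g_0g)$ has all the required properties.
\end{proof}

Fix partition regular matrices $A_1,A_2,\ldots$. Index their columns by pairwise disjoint finite sets $J_1,J_2,\ldots$, and let $J=\bigcup_nJ_n$. Put
\[
S=\{\bx\in\N^J: A_n\log(\bx|_{J_n})=0\text{ for all }n\}.
\]
This set is closed under multiplication and contains the all-ones vector $\mathbf 1$. Let $T=S\times\N$, with the associative product
\[
(\bx,g)(\by,h)=(\bx\,\by^{g},\,gh).
\]
This is composition of the maps $\mathbf z\mapsto\bx\mathbf z^g$. (Ultrafilters on affine semigroups were used for sum-product patterns by Bergelson and Moreira \cite{BM}, and ultrafilters with an iterated limit in the exponent are central to \cite{DR}.) The following lemma is the heart of the paper.

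\begin{lemma}\label{lem:main}
There are an ultrafilter $\xi\in\beta T$ and a non-principal ultrafilter $p\in\beta\N$ such that, for every $j\in J$ and every admissible exponent $e$,
\[
\lim_{(\bx,g)\to\xi}x_j=p,\qquad
\lim_{(\bx,g)\to\xi}x_j\,p^{g}=p,\qquad
\lim_{(\bx,g)\to\xi}p^{\,g\,e(\bx)}=p.
\]
\end{lemma}

\begin{proof}
Consider the following conditions on an ultrafilter $\xi\in\beta T$.
\begin{enumerate}
\item[(a)] The image of $\xi$ under $\pi_j:(\bx,g)\mapsto(x_j,g)$ does not depend on $j\in J$.
\item[(b)] $\lim_{(\bx,g)\to\xi}g\,e(\bx)\,q=q$ for every $e$ of type (I).
\item[(c)] $\lim_{(\bx,g)\to\xi}g\,e(\bx)\,q=q$ for every $e$ of type (II).
\item[(d)] $\lim_{(\bx,g)\to\xi}x_j$ is non-principal for every $j\in J$.
\end{enumerate}
Let $\cR_0$ be the set of ultrafilters satisfying (a) and (b), and let $\cR$ be the set of those satisfying all four conditions.

\begin{claim}\label{cl:nonempty}
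The set $\cR$ is closed and non-empty.
\end{claim}

\begin{proof}
An ultrafilter lies in $\cR$ exactly when it contains all the sets
\begin{gather*}
\{(\bx,g):(x_j,g)\in X\Leftrightarrow(x_{j'},g)\in X\},\\
\{(\bx,g):g\,e(\bx)\,q\in U\},\qquad\{(\bx,g):x_j>C\},
\end{gather*}
where $j,j'\in J$, $X\subseteq\N\times\N$, $e$ is admissible, $U$ is an open neighbourhood of $q$, and $C\in\N$. So $\cR$ is closed, and it suffices to show that finitely many of these sets have a common point.

We may assume that the chosen sets involve a single $U$, a single $C$, sets $X_1,\ldots,X_r$, and only indices from $J'=J_1\cup\cdots\cup J_n$. Let $A$ be the block diagonal matrix with blocks $A_1,\ldots,A_n$, and let $K$ be given by Fact~\ref{fact:rado} for $2^r$ colours. For $k\in[K]^{J'}$ and $m\in\N$, define $\bx(k,m)\in\N^J$ by
\[
x_j=m^{Ck_j}\quad(j\in J'),\qquad x_j=1\quad(j\notin J').
\]
For each chosen $e$ and each $k$, the function $m\mapsto e(\bx(k,m))$ is an admissible exponent in one variable. Lemma~\ref{lem:recurrence} therefore gives $m\ge2$ and $g$ such that $g\,e(\bx(k,m))\,q\in U$ for all of these $e$ and $k$ simultaneously.

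Now colour $l\in[K]$ by the set of $i$ for which $(m^{Cl},g)\in X_i$, and let $k$ be a monochromatic solution of $Ak=0$. Then $\bx(k,m)\in S$, and its entries on $J'$ are at least $2^C>C$. Hence $(\bx(k,m),g)$ lies in all the chosen sets.
\end{proof}

\begin{claim}\label{cl:ideal}
If $\zeta\in\cR_0$ and $\eta\in\cR$, then $\zeta\eta\in\cR$.
\end{claim}

\begin{proof}
Each $\pi_j$ is a homomorphism to $\N\times\N$ with the product $(x,g)(y,h)=(xy^g,gh)$, which gives (a). Condition (d) follows from $x_jy_j^g\ge y_j$.

For (b) and (c), fix $(\bx,g)\in T$. If $e(\bx)=\bx^\lambda$, then $e(\bx\by^g)=e(\bx)\,\by^{g\lambda}$, so (b) for $\eta$ gives
\[
\lim_{(\by,h)\to\eta}gh\,e(\bx\by^g)\,q=g\,e(\bx)\,q.
\]
If $e$ is of type (II), then
\[
e(\bx\by^g)=\prod_t\Big(b_t^{\,\bx^{\lambda(t)}}\Big)^{\by^{g\lambda(t)}}
\]
is of type (II) as a function of $\by$, so (c) for $\eta$ gives
\[
\lim_{(\by,h)\to\eta}gh\,e(\bx\by^g)\,q=gq.
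\]
In both cases the right-hand side tends to $q$ as $(\bx,g)\to\zeta$, by (b) for $\zeta$. Now apply (\ref{eq:product}).
\end{proof}

Since $\cR\subseteq\cR_0$, the claims show that $\cR$ is a compact right topological semigroup. Let $\hat q\in\beta T$ be the image of $q$ under the homomorphism $g\mapsto(\mathbf 1,g)$. Then $\hat q$ is idempotent. It clearly satisfies (a), and it satisfies (b) because $qq=q$. By Claim~\ref{cl:ideal}, $\hat q\cR$ is contained in $\cR$, and so it is a right ideal of $\cR$. Choose an idempotent $\xi\in\hat q\cR$, using Fact~\ref{fact:semigroup}. Then
\[
\xi\in\cR,\qquad\xi\xi=\xi,\qquad\hat q\xi=\xi.
\]

Let $p=\lim_{(\bx,g)\to\xi}x_j$. By (a) and (d), $p$ is independent of $j$ and non-principal. From $\xi\xi=\xi$ we get
\[
p=\lim_{(\bx,g)\to\xi}\ \lim_{(\by,h)\to\xi}x_jy_j^g=\lim_{(\bx,g)\to\xi}x_j\,p^g.
\]
From $\hat q\xi=\xi$ we get
\[
p=\lim_{g\to q}\ \lim_{(\by,h)\to\xi}y_j^g=p^q.
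\]
By (\ref{eq:powers}), it follows that $p^{n}=p^{nq}$ for every $n\in\N$. Finally, (b), (c) and the continuity of $r\mapsto p^r$ give
\[
\lim_{(\bx,g)\to\xi}p^{\,g\,e(\bx)}=\lim_{(\bx,g)\to\xi}p^{\,g\,e(\bx)\,q}=p^q=p.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:positive}

Let $\xi$ and $p$ be given by Lemma~\ref{lem:main}. Call a set $B\subseteq\N$ \emph{large} if $B\in p^h$ for some $h\in\N$. Every finite colouring has a large colour class. Since each $p^h$ is non-principal, a large set remains large when finitely many elements are removed.

\begin{lemma}\label{lem:step}
Let $B$ be large and let $n,w\in\N$. Then there is a vector $\by\in B^{J_n}$ with $A_n\log\by=0$ for which $\bigcap_{\varphi\in\Gamma_w(\by)}\varphi^{-1}(B)$ is large.
\end{lemma}

\begin{proof}
Suppose that $B\in p^h$. If $e$ is admissible, then so is $\bx\mapsto e(\bx^h)$. Apply Lemma~\ref{lem:main} with this exponent, and raise the three limits to the power $h$. We find that, as $(\bx,g)\to\xi$,
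\[
x_j^h\to p^h,\qquad x_j^h\,p^{gh}\to p^h,\qquad \big(p^{gh}\big)^{e(\bx^h)}\to p^h.
\]
The ultrafilters containing $B$ form an open neighbourhood of $p^h$. There are only finitely many $j\in J_n$, and finitely many admissible $e$ of size at most $w$ in the variables indexed by $J_n$. So we may choose one pair $(\bx,g)\in T$ such that $\by=\bx^h|_{J_n}$ satisfies
\[
y_j\in B,\qquad B\in y_j\,p^{gh},\qquad B\in\big(p^{gh}\big)^{e(\by)}
\]
for all of these $j$ and $e$. The last two statements say that $\varphi^{-1}(B)\in p^{gh}$ for every $\varphi\in\Gamma_w(\by)$. Hence the intersection belongs to $p^{gh}$. Also $A_n\log\by=0$, because $\bx\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $B_1$ be a large colour class with the element $1$ removed. Suppose that $\bx_1,\ldots,\bx_{n-1}$ and a large set $B_n$ have been chosen. Apply Lemma~\ref{lem:step} to $B_n$, with $w=W(\bx_1,\ldots,\bx_{n-1})$, and call the resulting vector $\bx_n$. Let $B_{n+1}$ consist of those elements of $\bigcap_{\varphi\in\Gamma_w(\bx_n)}\varphi^{-1}(B_n)$ that exceed every entry of $\bx_n$. This set is large, so the construction continues, and the first assertion of the theorem holds.

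Each entry $z$ of $\bx_n$ lies in $B_n$, and each permitted $\varphi_i$ maps $B_{i+1}$ into $B_i$. Therefore $\varphi_1\circ\cdots\circ\varphi_{n-1}(z)\in B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with every $A_n$ equal to the $1\times1$ zero matrix, so that $\bx_n$ is a single integer $x_n$. Take a uniform expression (\ref{eq:FEP}), with $\lambda_{ij}=\lambda_j$, and let $n=\max B$. For $j<n$, put $\varphi_j(z)=zx_j$ if $j\in B$, and $\varphi_j(z)=z^{x_j^{\lambda_j}}$ otherwise. The expression equals $\varphi_1\circ\cdots\circ\varphi_{n-1}(x_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Suppose that $D(\cT)$ is acyclic, and relabel so that every edge goes from a larger index to a smaller one. Take a term with base $X_i$. For $n<i$, let $E_n$ be the product of those factors $Y_t^{M_t}$ of its exponent in which the largest index is $n$.

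If $X_n$ occurs in no $M_t$, then $E_n=X_n^\lambda$, where $\lambda$ depends only on $X_1,\ldots,X_{n-1}$. Otherwise $X_n$ is none of the $Y_t$, since the term is separated. Then each factor of $E_n$ has the form $b^{X_n^k}$, where $k\ge1$ and $b$ depends only on $X_1,\ldots,X_{n-1}$. In either case $E_n$ is an admissible exponent in $X_n$, of size bounded by a function of $X_1,\ldots,X_{n-1}$. The term equals $X_i^{E_1\cdots E_{i-1}}$, so Theorem~\ref{thm:general} applies with $1\times1$ zero matrices and a suitable $W$.

For the converse we colour by tower height, as in \cite{Sa1}. Let $\tau_0=1$ and $\tau_{k+1}=2^{\tau_k}$, and let $L(x)$ be the least $k$ with $x\le\tau_k$. Then $L$ is non-decreasing and $L(2^x)=L(x)+1$. There is a constant $C$ such that a term of $\cT$ whose variables lie in $[2,y]$ is at most the $C$-fold iterate of $x\mapsto2^x$ at $y$. Colour $x$ by $L(x)$ modulo $C+1$.

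Given values $X_1,\ldots,X_m>1$ and a directed cycle, choose a vertex $i$ of the cycle with $X_i$ least. Take a term that witnesses the edge of the cycle leaving $i$. Let $u$ be its value, and let $y$ be the largest value of a variable in its exponent. Then $y\ge X_i$ and $u\ge2^y$, so $1\le L(u)-L(y)\le C$. Thus $u$ and $y$ have different colours.
\end{proof}

\begin{remark}\label{rem:rado}
\normalfont
The systems classified in \cite{Sa2} have the form $X_i^{\mathbf Y^{C(i,j)}}=X_j$, where $(i,j)$ runs over the edges of a digraph and each $C(i,j)$ is an integer vector. Let $A_1$ have one row for each cycle of the underlying graph, namely the signed sum of the vectors $C(i,j)$ around it. The theorem of \cite{Sa2} is that the system is partition regular if and only if $A_1$ is.

To recover the ``if'' direction, choose non-negative integer vectors $k_i$ with $k_j-k_i=C(i,j)$ on the edges of a spanning forest. For any other edge, $k_i+C(i,j)-k_j$ is a row of $A_1$ up to sign. So in Theorem~\ref{thm:general} we may take $\mathbf Y=\bx_1$ and $X_i=z^{\bx_1^{k_i}}$, with $z$ an entry of any later vector. Using all the $A_n$, we can solve countably many such systems in one colour class, together with all products that use at most one entry from each $\bx_n$.
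\end{remark}

\begin{remark}
\normalfont
In Theorem~\ref{thm:main} the $x_n$ can be taken to be powers of any given $b\ge2$. For this, restrict $S$ to vectors of powers of $b$, use only exponents of type (I), and drop condition (c). In Claim~\ref{cl:nonempty}, replace $m$ by $b^m$ throughout the definition of $\bx(k,m)$ and of the colouring. The resulting functions of $m$ are of type (II), so Lemma~\ref{lem:recurrence} still applies.

The question in \cite{DR} is posed for a commutative semigroup with a homomorphism $\theta$ to $\N$, where the role of $y^x$ is played by $y^{\theta(x)}$. Take any element $s$ with $b=\theta(s)\ge2$, and give $b^u$ the colour of $s^u$. This yields Theorem~\ref{thm:main} in that generality.
\end{remark}

\section{Proof of Theorem~\ref{thm:negative}}\label{sec:negative}

Let $\Omega(x)$ be the number of prime factors of $x$, counted with multiplicity. Then $\Omega(xx')=\Omega(x)+\Omega(x')$ and $\Omega(x^y)=y\,\Omega(x)$. We shall colour $x>1$ by $\chi(\Omega(x))$ and colour $1$ arbitrarily. So it suffices to find an $8$-colouring $\chi$ of $\N$ for which no $y>1$ and $u_1,u_2,\ldots\in\N$ make
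\begin{equation}\label{eq:six}
u_j,\quad u_j+u_k,\quad yu_j,\quad yu_j+yu_k,\quad yu_j+u_k,\quad u_j+yu_k\qquad(j<k)
\end{equation}
monochromatic. We count gaps between binary digits, in the manner of Deuber, Hindman, Leader and Lefmann \cite{DHLL}. The difficulty is that one colouring must defeat every $y$. We therefore make infinitely many counts and, as in Rado's colourings \cite{Ra}, record only the first that does not vanish.

\paragraph{}
Write $u=2^{c_1}+\cdots+2^{c_r}$ with $c_1<\cdots<c_r$, and put $t(u)=c_1$ and $\ell(u)=c_r$. For $M\in\N$ define
\[
a_M(u)=\ell(u)\bmod M,\qquad s_M(u)=\big(t(u)\bmod M,\ \ 2^{-t(u)}u\bmod 2^M\big),
\]
using least non-negative residues. Consider the $\mathbb{F}_3$-vector space with a basis of symbols $[a,s]$, one for each possible value $a$ of $a_M$ and $s$ of $s_M$. Order this basis in any fixed way. With the convention $c_0=c_r$, put
\[
N_M(u)=\sum_{i=1}^r\big[\,c_{i-1}\bmod M,\ s_M(2^{c_i}+\cdots+2^{c_r})\,\big].
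\]

Suppose that $t(v)\ge\ell(u)+M$. Then $a_M(u+v)=a_M(v)$. Moreover, the only summands that change on passing from $u$ and $v$ to $u+v$ are the first summand of each. Dropping the subscripts on $a$ and $s$, we obtain
\begin{equation}\label{eq:junction}
\begin{split}
N_M(u+v)=N_M(u)+N_M(v)&+[a(u),s(v)]+[a(v),s(u)]\\
&-[a(u),s(u)]-[a(v),s(v)].
\end{split}
\end{equation}

If $M>\ell(u)$, then the symbols in the definition of $N_M(u)$ are distinct, so $N_M(u)\ne0$. Let $M(u)$ be the least $M$ with $N_M(u)\ne0$. The colour $\chi(u)$ has three components, each taking two values:
\begin{enumerate}
\item $\chi_1(u)$ is the parity of $t(u)$;
\item $\chi_2(u)$ is the first non-zero coefficient of $N_{M(u)}(u)$;
\item $\chi_3(u)$ records whether $a_{M(u)}(u)$ is the least $a$ such that some $[a,s]$ has a non-zero coefficient in $N_{M(u)}(u)$.
\end{enumerate}

\paragraph{}
Assume that the numbers (\ref{eq:six}) are monochromatic. First, $t(u_j)\to\infty$. Otherwise there are $j<k$ such that $t(u_j)=t(u_k)$ and the odd parts of $u_j$ and $u_k$ agree modulo $4$. Then $t(u_j+u_k)=t(u_j)+1$, and $\chi_1$ separates $u_j+u_k$ from $u_j$.

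By a diagonal argument, pass to a subsequence along which, for every $M$, the functions $a_M,s_M,N_M$ are eventually constant at $u_j$ and at $yu_j$. Call their eventual values $a_M,s_M,N_M$ at $u_j$, and $a'_M,s'_M,N'_M$ at $yu_j$. Given $M_0$, say that $j<k$ are \emph{far} if these values are attained from index $j$ onwards for all $M\le M_0$, and $t(u_k)\ge\ell(yu_j)+M_0$. Far pairs exist for every $M_0$. For such a pair, (\ref{eq:junction}) applies to each of the four sums in (\ref{eq:six}) whenever $M\le M_0$.

Suppose that some $N_M$ is non-zero, and let $M_0$ be the least such $M$. For a far pair, (\ref{eq:junction}) gives $N_M(u_j+u_k)=2N_M$ for all $M\le M_0$. Hence $M(u_j+u_k)=M(u_j)=M_0$, and $\chi_2$ separates these two numbers. So $N_M=0$ for every $M$. The same argument with $yu_j$ and $yu_j+yu_k$ shows that $N'_M=0$ for every $M$.

It follows that, for any $M_0$, any far pair and any $M\le M_0$, both $N_M(yu_j+u_k)$ and $N_M(u_j+yu_k)$ are equal to
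\[
D_M=[a_M,s'_M]+[a'_M,s_M]-[a_M,s_M]-[a'_M,s'_M].
\]
This vector is non-zero exactly when $a_M\ne a'_M$ and $s_M\ne s'_M$. Both conditions hold once $M>\ell(y)+1$. Indeed, $1\le\ell(yu)-\ell(u)\le\ell(y)+1$ for every $u$, which gives $a_M\neq a'_M$. If $y$ is even, then $0<t(y)<M$, so the first coordinates of $s_M$ and $s'_M$ differ. If $y$ is odd, then $1<y<2^M$, so their second coordinates differ.

Let $M_0$ be least with $D_{M_0}\ne0$, and take a far pair. Then $M(yu_j+u_k)=M(u_j+yu_k)=M_0$, and the values of $a$ occurring in $D_{M_0}$ are the two distinct numbers $a_{M_0}$ and $a'_{M_0}$. But
\[
a_{M_0}(yu_j+u_k)=a_{M_0}\qquad\text{and}\qquad a_{M_0}(u_j+yu_k)=a'_{M_0}.
\]
Exactly one of these is the smaller, so $\chi_3$ separates $yu_j+u_k$ from $u_j+yu_k$. This contradiction proves Theorem~\ref{thm:negative}. \qed

\paragraph{}
The argument uses both non-uniform terms. We do not know whether one of the families $x_j^{x_i}x_k$ and $x_jx_k^{x_i}$, for $i<j<k$, can be added to Theorem~\ref{thm:main} on its own.

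\begin{thebibliography}{99}

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman, Y. Katznelson, \emph{An algebraic proof of van der Waerden's theorem}, Enseign. Math. {\bf 35} (1989), 209--215.

\bibitem{BL} V. Bergelson, A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. {\bf 9} (1996), 725--753.

\bibitem{BM} V. Bergelson, J. Moreira, \emph{Measure preserving actions of affine semigroups and $\{x+y,xy\}$ patterns}, arXiv:1509.07574.

\bibitem{DHLL} W. Deuber, N. Hindman, I. Leader, H. Lefmann, \emph{Infinite partition regular matrices}, Combinatorica {\bf 15} (1995), 333--355.

\bibitem{DR} M. Di Nasso, M. Ragosta, \emph{Central sets and infinite monochromatic exponential patterns}, arXiv:2211.16269.

\bibitem{GP} S. Goswami, S. K. Patra, \emph{Exponential Schur and Hindman theorem in Ramsey theory}, arXiv:2411.19606.

\bibitem{Hi74} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A {\bf 17} (1974), 1--11.

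\bibitem{Hi84} N. Hindman, \emph{Partitions and pairwise sums and products}, J. Combin. Theory Ser. A {\bf 37} (1984), 46--60.

\bibitem{HIL} N. Hindman, M.-R. Ivan, I. Leader, \emph{Some new results on monochromatic sums and products in the rationals}, New York J. Math. {\bf 29} (2023), 301--322.

\bibitem{HS} N. Hindman, D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., de Gruyter, Berlin (2012).

\bibitem{LB} L. Luperi Baglini, \emph{Exponentiations of ultrafilters}, arXiv:2308.02807.

\bibitem{OA} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint (2026), github.com/openai/math.

\bibitem{Ra} R. Rado, \emph{Studien zur Kombinatorik}, Math. Z. {\bf 36} (1933), 424--480.

\bibitem{Sa1} J. Sahasrabudhe, \emph{Exponential patterns in arithmetic Ramsey theory}, Acta Arith. {\bf 182} (2018), 13--42; arXiv:1607.08396.

\bibitem{Sa2} J. Sahasrabudhe, \emph{Monochromatic solutions to systems of exponential equations}, J. Combin. Theory Ser. A {\bf 158} (2018), 548--559; arXiv:1608.00109.

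\bibitem{Si} A. Sisto, \emph{Exponential triples}, Electron. J. Combin. {\bf 18} (2011), Paper 147.

\end{thebibliography}
\end{document}
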